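\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent\textit{Proof.}\ }{\hfill$\square$\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\begin{document}

\title{Validity of a modified Boussinesq system for surface waves in a convecting fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fluid layer heated from below can sustain long surface waves against viscosity. The equations used to describe these waves have so far rested on formal expansions. We derive a modified Boussinesq system for waves in one or two horizontal dimensions, for all Prandtl and Galileo numbers, with or without surface tension, and prove that it approximates solutions of the free boundary problem. For wavelength $1/\epsilon$, any amplitude $\delta$ with $\epsilon^3\le\delta\le\epsilon$, and a prepared initial flow, the exact solution exists for times of order $1/(\epsilon\delta)$. The relative error is $O(\epsilon^2(\epsilon^2+\delta)(1+\epsilon t))$. The result holds on both sides of the onset of instability and requires no spectral hypothesis. Depassier's equation for bidirectional waves is justified as a special case.
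\end{abstract}

\maketitle

\section{Introduction}

Long waves on a viscous fluid persist only if energy is supplied to them. On an inclined plane it comes from the mean flow \cite{Benney}, and in a heated layer from buoyancy. Benguria and Depassier \cite{BD} found that over a stress-free isothermal plane, with fixed heat flux at the free surface, long gravity waves grow once the Rayleigh number exceeds 30. Near this value, waves moving in one direction obey the Korteweg--de Vries equation \cite{Alfaro} with corrections of Kuramoto--Sivashinsky type \cite{Aspe}, and weak transverse variation leads to the Kadomtsev--Petviashvili equation \cite{Kurcbart}. Systems with no preferred direction were derived for Marangoni convection in \cite{Kraenkel,Nepom}. The work closest to ours is that of Depassier \cite{Dep}, who obtained an equation of the form
$$
y_{tt}-y_{xx}-\epsilon^2\big(y_{xxtt}+(y^2)_{xx}\big)+\epsilon^3\big(y_{xxt}+y_{xxxxt}+(y^2)_{xxt}\big)=0
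$$
for plane waves of amplitude $\epsilon^2$, with unit Prandtl and Galileo numbers and no surface tension.

All these derivations are formal. Later mathematical work treats model equations of this type in the damped regime \cite{Esfahani}, or local existence for convection with a free surface \cite{Zheng}. Error estimates are available for ideal fluids \cite{ideal} and for viscous shallow water \cite{Bresch}. Those of Ueno and Iguchi for a falling film \cite{Ueno} require a Reynolds number far below critical. We know of no error estimate for the convective waves.

The aim of this article is to prove one, for a system more general than that of \cite{Dep}. We allow three-dimensional flow with vertical vorticity, arbitrary fluid parameters, and amplitudes from $\epsilon^3$ to $\epsilon$. The difficulty is that heating cancels the viscous damping of the waves, so the usual dissipation estimate is lost. We replace it by a sharp inequality which shows how much dissipation survives at each wavenumber. The main result is Theorem \ref{main}, and Corollary \ref{cor} specializes it to Depassier's equation.

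Several of our tools are borrowed. They are the energy method for convection \cite{Joseph}, the gradient expansion \cite{Benney}, a smoothing change of coordinates \cite{flatten}, Alinhac's good unknown \cite{Alinhac}, and the use of a transport estimate for the surface when there is no capillarity \cite{GuoTice}.

\section{Formulation of the problem}

The fluid fills $\Omega_\eta=\{x\in\mathbb R^n,\ 0<z<h=1+\eta(x,t)\}$, with $n=1$ or $2$. As in \cite{Dep}, lengths are measured in units of the depth and times in units of the thermal diffusion time. Let $v=(u,w)$ be the velocity, and let $\theta$ and $p$ be the departures of the temperature and pressure from the conducting state. Then
\begin{equation}
v_t+v\cdot\nabla v+\nabla p=\sigma\Delta v+\sigma R\theta\hat z,\qquad \dv v=0,\qquad \theta_t+v\cdot\nabla\theta=\Delta\theta+w .
\label{bulk}
\end{equation}
Write $N=(-\nabla\eta,1)$ and $Dv=\frac12(\nabla v+\nabla v^T)$. On $z=h$,
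\begin{equation}
\eta_t=v\cdot N,\qquad (2\sigma Dv-pI+\Pi I)N=0,\qquad N\cdot\nabla\theta=1-|N|,
\label{top}
\end{equation}
where $\Pi=g\eta+\frac12\sigma R\eta^2-S\dv(\nabla\eta/|N|)$. On $z=0$,
\begin{equation}
w=0,\qquad u_z=0,\qquad \theta=0.
\label{bottom}
\end{equation}
Here $\sigma>0$ is the Prandtl number, $R>0$ the Rayleigh number, $g=\sigma^2G$ with $G>0$ the Galileo number, and $S\ge0$ the surface tension. The case treated in \cite{Dep} is $n=\sigma=G=1$, $S=0$.

We write $\|\cdot\|$ for the $L^2$ norm in the fluid and $|\cdot|_s$ for the norm of $H^s(\mathbb R^n)$. A pair $U=(v,\theta)\in H^1$ is called \emph{admissible} if $\dv v=0$ and $w=\theta=0$ on the bottom. Put
$$
Q_{\eta,R}(U)=\int_{\Omega_\eta}2|Dv|^2+R|\nabla\theta|^2-2Rw\theta .
$$
The problem linearized about rest has the energy balance
$$
\frac12\frac{d}{dt}\big(\|v\|^2+\sigma R\|\theta\|^2+g|\eta|_0^2+S|\nabla\eta|_0^2\big)=-\sigma Q_{0,R}(U).
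$$
The next result therefore shows that no mode becomes unstable before the long waves do, whatever the values of $\sigma$, $G$ and $S$. Hats denote Fourier transforms in $x$.

\begin{proposition}\label{sharp}
The form $Q_{0,R}$ is nonnegative on admissible pairs if and only if $R\le30$. Moreover
$$
Q_{0,30}(U)\ge\frac1{100}\int\min(|k|^2,1)\big(2\|\widehat{Dv}\|^2+30\|\widehat{\nabla\theta}\|^2\big)\,dk .
$$
\end{proposition}

\begin{pf}
Fix a wave vector of length $k>0$ and let $W=\hat w$. By incompressibility,
$$
2\|\widehat{Dv}\|^2\ge a(W):=4\|W'\|^2+k^{-2}\|f\|^2,\qquad f=W''+k^2W,
$$
with equality when $\hat u$ is parallel to the wave vector. Define a norm by $\langle W\rangle^2=30\int_0^1\overline W(k^2-\partial_z^2)^{-1}W$, where the inverse has a Dirichlet condition at $0$ and a Neumann condition at $1$. The corresponding eigenfunctions are $\sqrt2\sin\lambda_jz$, with $\lambda_j=(j+\frac12)\pi$. We claim that
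\begin{equation}
\langle W\rangle^2\le\big(1-\tfrac1{50}\min(k^2,1)\big)\,a(W).
\label{claim}
\end{equation}
For $k^2\ge2/3$ this follows from $a(W)\ge\pi^2\|W\|^2$ and $\pi^2(\lambda_0^2+k^2)>30.9$.

For $k^2\le2/3$ write $W=\alpha z+W_1$ with $\alpha=W(1)$, so that $|\alpha|\le\|W'\|$. Since $\sum 2\lambda_j^{-6}=2/15$,
$$
\langle z\rangle^2=\sum_j\frac{60}{\lambda_j^4(\lambda_j^2+k^2)}\le4-\frac{60k^2}{\lambda_0^6(\lambda_0^2+k^2)}\le4-1.27k^2 .
$$
Hence $\langle z\rangle\le2-0.317k^2$. The function $W_1$ vanishes at both ends and solves $-W_1''-k^2W_1=k^2\alpha z-f$. The Dirichlet inverse of $-\partial_z^2$ has norm $\pi^{-2}$ and maps $z$ to $(z-z^3)/6$, whose norm is $\sqrt{2/945}$. With $\rho=k^2/\pi^2$ we have $(1+4\rho)(1-\rho)^2\ge1$, and so
$$
\langle W_1\rangle\le\frac{2\sqrt{30}}{\pi}\,\frac{\sqrt{2/945}\,k^2|\alpha|+\pi^{-2}\|f\|}{(1+4\rho)^{1/2}(1-\rho)}\le0.161k^2|\alpha|+0.354\|f\| .
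$$
Thus $\langle W\rangle\le(2-0.15k^2)|\alpha|+0.354\|f\|$. The Cauchy--Schwarz inequality gives
$$
\langle W\rangle^2\le\big[(1-0.075k^2)^2+0.126k^2\big]a(W)\le(1-0.02k^2)\,a(W),
$$
which proves (\ref{claim}).

The stated bound follows from (\ref{claim}) and $60|\int\overline W\hat\theta|\le2\langle W\rangle\sqrt{30}\,\|\widehat{\nabla\theta}\|$. For general $R$, minimizing over $\hat\theta$ and the transverse velocity leaves $a(W)-\frac R{30}\langle W\rangle^2$. This is nonnegative for $R\le30$. For $W=z$ it tends to $4-2R/15$ as $k\to0$.
\end{pf}

\section{Small amplitude nonlinear expansion}

Let $\bar u=h^{-1}\int_0^hu\,dz$ be the mean horizontal velocity. We set
\begin{equation}
R=30+\epsilon^2R_2,\qquad \xi=\epsilon x,\qquad\tau=\epsilon t,\qquad(\eta,\bar u)=\delta\,(\zeta,F),\qquad \epsilon^3\le\delta\le\epsilon,
\label{scaling}
\end{equation}
and use the abbreviations
$$
V=(\zeta,F),\qquad \nu=\epsilon\delta,\qquad \kappa=\epsilon^2(\epsilon^2+\delta).
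$$
The range of $\delta$ is exactly that in which $\max(\delta,\epsilon^2)\le\nu^{1/2}$. From now on $\epsilon$ is small, and constants never depend on $\epsilon$ or $\delta$. A function of $(\xi,\tau)$ is called \emph{bounded} if each of its norms $|\cdot|_m$ is bounded uniformly in $\tau$, $\epsilon$ and $\delta$.

In Appendix \ref{appA} we express $v$, $\theta$, $p$ and $\bar u_t$ as formal series in $h$, $\bar u$ and their horizontal derivatives. The degree of a term is the number of derivatives it contains. Truncating at any degree $J\ge4$ gives an equation
\begin{equation}
\mathcal M(V)=\kappa\,\mathcal G_J(V).
\label{truncated}
\end{equation}
Here $\mathcal G_J$ is a polynomial in $1/h$, $V$ and finitely many $\xi$-derivatives of $V$. It has uniformly bounded coefficients and vanishes at $V=0$. The equation $\mathcal M(V)=0$ is our modified Boussinesq system,
\begin{equation}
\begin{aligned}
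&\zeta_\tau+\dv\big((1+\delta\zeta)F\big)=0,\\
&(1-\epsilon^2A\nabla\dv)F_\tau+\nabla\big(g\zeta+15\sigma\delta\zeta^2-\epsilon^2S\Delta\zeta\big)+\delta F\cdot\nabla F-\epsilon\sigma(\Delta-\nabla\dv)F\\
&\qquad+\epsilon^3\nabla(r+B\Delta)\dv F+\epsilon\delta\sigma\big[16\nabla(\zeta\dv F)-2\big(DF-(\dv F)I\big)\nabla\zeta\big]=0,
\end{aligned}
\label{system}
\end{equation}
with
$$
r=\frac{2\sigma R_2}{15},\qquad A=\frac13+\frac{34\sigma}{21},\qquad B=\sigma\Big(\frac{478}{693}+\frac{124}{189}\,g\Big).
$$
These linear coefficients also govern the unidirectional theory \cite{Aspe}. The term of order $\epsilon$ damps the vertical vorticity. This term and the last one vanish when $n=1$.

\begin{lemma}\label{model}
(i) For $V_{\rm in}\in H^\infty(\mathbb R^n)$ there is $T>0$ such that (\ref{system}) has a unique bounded solution $V$ on $[0,T/\delta]$ with $V(0)=V_{\rm in}$. Any prescribed $T$ is allowed if $|V_{\rm in}|_5$ is small enough.

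(ii) Along a bounded solution on $[0,T/\delta]$, the linearized problem $\mathcal M'(V)\dot V=e$, $\dot V(0)=0$, has a solution with $|\dot V(\tau)|_m\le C_m\int_0^\tau|e|_{m+1}$.
\end{lemma}

\begin{pf}
Write $\dot V=(\dot\zeta,\dot F)$, $e=(e_1,e_2)$ and $c=g+30\sigma\delta\zeta$. Define
$$
\mathsf E=\frac12\int\frac ch\dot\zeta^2+\epsilon^2S|\nabla\dot\zeta|^2+|\dot F|^2+\epsilon^2A(\dv\dot F)^2,\qquad
\mathsf D=\epsilon\sigma|\curl\dot F|_0^2+\epsilon^3B|\nabla\dv\dot F|_0^2 .
$$
Multiply the linearized equations by $(c/h)\dot\zeta-\epsilon^2S\Delta\dot\zeta$ and by $\dot F$, and integrate. The terms $c\dot\zeta\dv\dot F$ and $\epsilon^2S\Delta\dot\zeta\dv\dot F$ cancel. The transport terms, and those in which a derivative falls on a coefficient of the first order part, are $O(\delta\mathsf E)$. There remain the term containing $r$, the bracket in (\ref{system}), and $\epsilon^2\delta S\int\nabla\dot\zeta\cdot\nabla\dv(\zeta\dot F)$. Integrating by parts and using $|\dv\dot F|_0^2\le|\dot F|_0|\nabla\dv\dot F|_0$, we bound them by
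$$
C(\epsilon^3+\epsilon\delta)\,\mathsf E^{1/2}\big(|\dot F|_1+|\nabla\dv\dot F|_0\big)\le C(\epsilon^3+\epsilon\delta)\,\mathsf E^{1/2}\big(\mathsf E^{1/2}+\epsilon^{-3/2}\mathsf D^{1/2}\big).
$$
Since $(\epsilon^3+\epsilon\delta)^2\epsilon^{-3}\le4\delta$,
$$
\mathsf E'+\tfrac12\mathsf D\le C\delta\,\mathsf E+C\mathsf E^{1/2}\big(|e|_0+\epsilon\sqrt S\,|\nabla e_1|_0\big).
$$

Let $\mathsf E_m$ be the sum of the energies of $\partial^\alpha\dot V$ for $|\alpha|\le m$. In the norm just used for $e$, the terms produced by Leibniz' rule are at most $C\delta(\mathsf E_m^{1/2}+\epsilon|\dot F|_{m+1})$, and they are absorbed in the same way. This gives the estimate in (ii).

Because $\mathcal M$ is quadratic, the same computation applies to $V$ itself, to its derivatives, and to the difference of two solutions. For the derivatives of $V$, the Gagliardo--Nirenberg inequalities make the constant depend only on $|V|_4$. Thus $\mathsf E_m'\le C_m(|V|_4)\,\delta\,\mathsf E_m$. Taking $m=4$ and then general $m$ gives the bounds in (i). Existence follows from these estimates by the usual parabolic regularization.
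\end{pf}

We now fix a bounded solution $V$ on $[0,T/\delta]$ and put $t_*=T/\nu$.

\begin{lemma}\label{approx}
For every $L$ there are smooth fields $Z_a=(U_a,p_a,\eta_a)$, defined for $0\le t\le t_*$ and $0\le z\le2$, with the following properties.

(a) They satisfy $\dv v_a=0$ and (\ref{bottom}) exactly. The residuals in the other equations are $O(\epsilon^L)$ in every spatial Sobolev norm, as are the time derivatives of the stress and flux residuals.

(b) Pointwise, $Z_a=O(\delta)$, and every derivative of $Z_a$ of positive order in $(t,x,z)$ is $O(\nu)$.

(c) The profile $V_a=\delta^{-1}(\eta_a,\bar u_a)$, as a function of $\xi$, satisfies $|V_a-V|_m\le C_m\kappa\tau$.
\end{lemma}

\begin{pf}
Starting from $V^0=V$, define $e^j=\mathcal M(V^j)-\kappa\mathcal G_J(V^j)$ and $V^{j+1}=V^j+\dot V^j$, where $\mathcal M'(V)\dot V^j=-e^j$ and $\dot V^j(0)=0$. Then
$$
e^{j+1}=\big[\mathcal M'(V^j+\tfrac12\dot V^j)-\mathcal M'(V)\big]\dot V^j-\kappa\big[\mathcal G_J(V^{j+1})-\mathcal G_J(V^j)\big].
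$$
The quadratic terms of $\mathcal M$ carry a factor $\delta$, and $\kappa\tau\le2T\epsilon$. By Lemma \ref{model}(ii) and induction, $V^j-V=O(\kappa\tau)$ and $e^j=O(\kappa\epsilon^j)$ in every $H^m$. The equations also bound the $\tau$-derivatives of $V^j$.

Insert $V_a=V^j$ in the series for $u$, $\theta$ and $p$ truncated at degree $J$, and put $w_a=-\int_0^z\nabla_x\cdot u_a$. Each residual consists of terms of degree greater than $J$ and terms containing $e^j$. The latter do not occur in the stress and flux conditions, which contain no time derivative. This gives (a) for large $J$ and $j$. Property (b) holds because every term vanishes at $V=0$ and the terms of degree zero are independent of $z$.
\end{pf}

\section{Evolution of the free surface}

To find an exact solution near $Z_a$ we map $\Omega_0$ onto $\Omega_\eta$ by
$$
(x,z)\mapsto(x,z+\phi),\qquad \phi=z\,e^{(1-z)^2\Delta_x}\eta,
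$$
and keep the same letters for the transformed fields. Let $\Lambda=(1-\Delta_x)^{1/2}$, and let $H^{j,s}$ be the space with norm $\|f\|_{j,s}=\|\Lambda^sf\|_{H^j(\Omega_0)}$. By Plancherel's theorem, $\|\phi\|_{j,s}\le C|\eta|_{s+j-1/2}$. On $z=1$ we have $\nabla\phi=(\nabla\eta,\eta)$.

Put $Z=(U,p,\eta)$ and $q=(g-S\Delta)\eta$. We denote by $\mathcal L_bZ=f$ the system formed by (\ref{bottom}) and
\begin{equation}
\begin{aligned}
&\big(v_t-\sigma\Delta v+\nabla p-\sigma R\theta\hat z,\ \theta_t-\Delta\theta-w\big)=f_1,\qquad \dv v=\dv f_2&&\text{in }\Omega_0,\\
&(u_z+\nabla_xw,\ \theta_z)=f_3,\qquad p-2\sigma w_z-q=f_4,\qquad\eta_t+b\cdot\nabla\eta-w=f_5&&\text{on }z=1 .
\end{aligned}
\label{flat}
\end{equation}
The change of coordinates replaces each $\partial_i$, including $\partial_t$, by $\partial_i-(1+\phi_z)^{-1}\partial_i\phi\,\partial_z$. The problem (\ref{bulk})--(\ref{bottom}) therefore becomes $\mathcal L_0Z=\mathcal N(Z)$, where
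$$
\mathcal N_2=(-\phi_zu,\ u\cdot\nabla_x\phi),\qquad\dv\mathcal N_2=u_z\cdot\nabla_x\phi-\phi_z\nabla_x\cdot u,\qquad\mathcal N_5=-u\cdot\nabla\eta .
$$
The other components are sums of the following products, each multiplied by an analytic function of $\nabla\phi$:
\begin{equation}
\begin{aligned}
\mathcal N_1:&\quad\nabla\phi\,\nabla^2U,\quad\nabla^2\phi\,\nabla U,\quad\nabla\phi\,\nabla p,\quad\phi_t\nabla U,\quad v\,\nabla U;\\
\mathcal N_3:&\quad\nabla\phi\,\nabla U,\quad\nabla\eta\,\nabla\eta;\\
\mathcal N_4:&\quad\nabla\phi\,\nabla v,\quad\eta^2,\quad S\,\nabla\eta\,\nabla^2\eta .
\end{aligned}
\label{list}
\end{equation}

Let $s\ge4$ be an integer. With all time norms taken over $(0,t_*)$, define
\begin{align*}
\|Z\|_{\X_s}={}&\|U\|_{L^2H^{2,s}\cap H^1H^{0,s}}+\|p\|_{L^2H^{1,s}}+\|q\|_{L^2H^{s+1/2}}+\|\eta\|_{(L^2\cap L^\infty)H^{s+3/2}}+\|\eta_t\|_{L^2H^{s+1/2}},\\
\|f\|_{\Y_s}={}&\|f_1\|_{L^2H^{0,s}}+\|f_2\|_{H^1H^{0,s}}+\|\dv f_2\|_{L^2H^{1,s}}+\|f_3\|_{L^2H^{s+1/2}\cap H^{1/4}H^s}\\
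&+\|f_4\|_{L^2H^{s+1/2}}+\|f_5\|_{L^2H^{s+3/2}},
\end{align*}
where we require $f_2\cdot\hat z=0$ on the bottom. Initial data are measured by $I_s=\|U(0)\|_{1,s}+|\eta(0)|_{s+2}$. They are \emph{compatible} if the divergence equation and the bottom conditions $w=\theta=0$ hold at $t=0$.

We use the following standard facts, whose constants are uniform for $t_*\ge1$. The norm of $U$ above controls $U$ in $L^\infty H^{1,s}$ and controls the trace of $\nabla U$ in the norm used for $f_3$ \cite{LM}. The space $H^{1,s}$ is an algebra and multiplies $H^{0,s}$. Finally, $\nabla\eta$ lies in $(L^\infty\cap H^{1/2})H^s$ by interpolation, and this space multiplies $H^{1/4}H^s$.

Replacing $Z$ by $Z_a+Z$ gives the equation for the error,
\begin{equation}
\mathcal L_bZ-\mathcal BZ=\mathcal R(Z)-e_a ,
\label{error}
\end{equation}
where $e_a$ is the residual. If $S>0$, then $b=0$, $\mathcal B=\mathcal N'(Z_a)$, and $\mathcal R$ is the Taylor remainder. If $S=0$, the transport term loses a derivative. In that case we put $b=(u_a+u)|_{z=1}$ and omit $b\cdot\nabla\eta$ from $\mathcal B$ and $\mathcal R$. In both cases $\mathcal R$ is a power series that starts with quadratic terms and has smooth, uniformly bounded coefficients. The product rules, applied to $\mathcal N_2$, $\mathcal N_5$ and (\ref{list}), give
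\begin{equation}
\|\mathcal R(Z)-\mathcal R(Z')\|_{\Y_s}\le C\big(\|Z\|_{\X_s}+\|Z'\|_{\X_s}\big)\|Z-Z'\|_{\X_s}
\label{quad}
\end{equation}
on a small ball of fixed radius.

\subsection{Linear theory}

In this subsection $b$ is given. We take $b=0$ if $S>0$. If $S=0$ we take $b=u_a|_{z=1}+\tilde b$, where $\tilde b$ is the horizontal surface velocity of an element of $\X_s$ of norm at most $\nu^4$. We assume $L\ge16$, so that the residuals are $O(\nu^4)$.

First we transfer Proposition \ref{sharp} to the deformed layer.

\begin{lemma}\label{coercive}
Suppose that $\eta=O(\delta)$ and $\nabla\eta,\nabla^2\eta=O(\nu)$ pointwise. Then every admissible $U$ on $\Omega_\eta$ satisfies
$$
Q_{\eta,R}(U)\ge\nu^{1/2}\|\nabla U\|^2-C\nu\|U\|^2 .
$$
\end{lemma}

\begin{pf}
On $\Omega_0$ we have $\|\nabla v\|\le C\|Dv\|$. Indeed, $Dv$ controls $\nabla_xu$ and $w_z$, and hence $w$. For $|k|\le1$ it then controls $\nabla_xw$ and $u_z$. For $|k|\ge1$ it controls $v$, and Korn's second inequality applies.

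It follows that, for $0<\mu\le1$,
\begin{equation}
Q_{0,30}(U)\ge c\mu\|\nabla U\|^2-C\mu^2\|U\|^2 .
\label{mu}
\end{equation}
For the modes with $|k|^2\ge\mu$ this is Proposition \ref{sharp}. For the others use $Q_{0,30}\ge\mu Q_{0,30}$ together with $\|\hat w\|^2\le\|\hat w_z\|^2\le\mu\|\hat u\|^2$.

Given $U$ on $\Omega_\eta$, set $U^\flat(x,z)=(hu,\ w-z\nabla h\cdot u,\ \theta)$, with $u,w,\theta$ evaluated at $(x,hz)$. This pair is admissible on $\Omega_0$, and its gradient differs from $\nabla U$ by $O(\delta|\nabla U|+\nu|U|)$. Since $\|w\|+\|\theta\|\le C\|\nabla U\|$ and $\delta+\epsilon^2\le2\nu^{1/2}$,
$$
|Q_{\eta,R}(U)-Q_{0,30}(U^\flat)|\le C\nu^{1/2}\|\nabla U\|^2+C\nu\|U\|^2 .
$$
Now apply (\ref{mu}) with $\mu$ a large multiple of $\nu^{1/2}$.
\end{pf}

Higher derivatives are estimated in weighted norms. For $0<\gamma\le1$ let $[f]_\gamma=\|e^{-\gamma t}f\|_{\Y_s}$. Let $[Z]_\gamma$ be the sum that defines $\|Z\|_{\X_s}$, with each function multiplied by $e^{-\gamma t}$, and with the last two terms multiplied by $\gamma$ and $\gamma/(\gamma+\delta)$ respectively. The following lemma is proved in Appendix \ref{appB}.

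\begin{lemma}\label{flatlemma}
For $f\in\Y_s$ and compatible data, (\ref{flat}) has a unique solution in $\X_s$. There are constants $K_0$ and $C$ such that, for $K_0\nu\le\gamma\le1$,
$$
[Z]_\gamma\le C\big([f]_\gamma+I_s+\|e^{-\gamma t}(U,\eta)\|_{L^2L^2}\big).
$$
For $\gamma=1$ the last term may be omitted.
\end{lemma}

Together these lemmas show that the linearization about the wave loses only a fixed power of $\nu$ over the whole time interval.

\begin{proposition}\label{linear}
For $f\in\Y_s$ and compatible data, the equation $\mathcal L_bZ-\mathcal BZ=f$ has a unique solution in $\X_s$, and
$$
\|Z\|_{\X_s}\le C\nu^{-3}\big(\|f\|_{\Y_s}+I_s\big).
$$
\end{proposition}

\begin{pf}
\emph{High norms.} By Lemma \ref{approx}(b), the terms of $\mathcal BZ$ that contain the perturbation of $U$ or $p$ have coefficients $O(\delta)$. They contribute at most $C\delta[Z]_\gamma$ to $[\mathcal BZ]_\gamma$. With three exceptions, the terms that contain the perturbation of the surface have coefficients $O(\nu)$ and contribute at most $C\nu\gamma^{-1}[Z]_\gamma$. Two exceptions come from $\eta^2$ and, if $S>0$, from $\mathcal N_5$. These are bounded by $C\delta$ times the norm of $q$. The third is $u_a\nabla\phi$ in $\mathcal N_2$, whose weighted $H^1H^{0,s}$ norm is at most $C\delta(1+\delta/\gamma)[Z]_\gamma$. As $\delta^2\le\nu$,
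$$
[\mathcal BZ]_\gamma\le C(\delta+\nu/\gamma)[Z]_\gamma .
$$

With $\gamma=1$, Lemma \ref{flatlemma} gives existence and uniqueness by contraction among functions with the given initial values. With $\gamma=K\nu$ and $K$ a large constant, the term $\mathcal BZ$ is absorbed. Since $e^{\gamma t_*}=e^{KT}$, we obtain
\begin{equation}
\|Z\|_{\X_s}\le C\nu^{-1}\Big(\|f\|_{\Y_s}+I_s+\nu^{-1/2}\sup_t\big(\|U\|+|\eta|_0\big)\Big).
\label{high}
\end{equation}

\emph{Energy.} Return to the domain $\Omega_{\eta_a}$ and introduce the Eulerian variations $\dot U=U-\phi\,\partial_zU_a$ and $\dot p=p-\phi\,\partial_zp_a$, where $\partial_z$ is now the physical derivative. They satisfy (\ref{bottom}), because $\phi$ and $\partial_zu_a$ vanish on the bottom. By the chain rule they also satisfy the linearization of (\ref{bulk}) and (\ref{top}). With $D_t=\partial_t+v_a\cdot\nabla$, this reads
$$
D_t\dot v+\dot v\cdot\nabla v_a\simeq\dv(2\sigma D\dot v-\dot pI)+\sigma R\dot\theta\hat z,\qquad\dv\dot v\simeq0,\qquad D_t\dot\theta+\dot v\cdot\nabla\theta_a\simeq\Delta\dot\theta+\dot w
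$$
in the fluid, and
\begin{align*}
\dot v\cdot N_a&\simeq\eta_t+\dv(b_a\eta),\\
(2\sigma D\dot v-\dot pI+\dot\Pi I)N_a&\simeq M_a(\nabla\eta,0)-\eta\,(\partial_zM_a)N_a,\\
N_a\cdot\nabla\dot\theta&\simeq\nabla\eta\cdot\big(\nabla_x\theta_a-\nabla\eta_a/|N_a|\big)-\eta\,N_a\cdot\nabla\partial_z\theta_a
\end{align*}
on the surface. Here $b_a$ is the surface value of $u_a$, and
$$
M_a=2\sigma Dv_a+(\Pi_a-p_a)I,\qquad\dot\Pi=(g+\sigma R\eta_a)\eta-S\dv(\mathsf A\nabla\eta),
$$
where $\mathsf A$ is the Hessian of $(1+|\cdot|^2)^{1/2}$ at $\nabla\eta_a$. The matrix $M_a$ and its derivatives are $O(\nu)$, since $p=\Pi$ at degree zero.

The sign $\simeq$ hides three kinds of sources: bounded multiples of $f$ (with $\dv f_2$ and its gradient in place of $f_2$), the term $\tilde b\cdot\nabla\eta$, and residuals or their derivatives multiplied by $\phi$ or $\nabla\phi$.

Multiply the equations by $\dot v$ and $\sigma R\dot\theta$, integrate, and put
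$$
E=\frac12\int_{\Omega_{\eta_a}}\big(|\dot v|^2+\sigma R\dot\theta^2\big)+\frac12\int_{\mathbb R^n}\big((g+\sigma R\eta_a)\eta^2+S\,\nabla\eta\cdot\mathsf A\nabla\eta\big).
$$
The terms with $\nabla U_a$ are $O(\nu E)$. All derivatives of $b_a$, $\eta_a$ and $\mathsf A$ are $O(\nu)$. Integration by parts therefore shows that $\int\dot\Pi\,(\eta_t+\dv(b_a\eta))$ is the time derivative of the surface part of $E$, up to $O(\nu E)$.

The right sides of the stress and flux conditions are $O(\nu)$ multiples of $\eta$ and $\nabla\eta$. We move the derivative off $\eta$ and use the trace inequality $|\nabla(\dot U|_{\rm surface})|_{-1/2}\le C\|\nabla\dot U\|$. This gives
$$
E'+\sigma Q_{\eta_a,R}(\dot U)\le C\nu E+C\nu|\eta|_{1/2}\|\nabla\dot U\|+\Sigma .
$$
The term $\Sigma$ collects the sources and the kinematic residual in the transport theorem. It satisfies
$$
\int_0^{t_*}|\Sigma|\,dt\le C\big(\|f\|_{\Y_s}^2+\|f\|_{\Y_s}\|Z\|_{\X_s}+\nu^4\|Z\|_{\X_s}^2\big).
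$$

To apply Lemma \ref{coercive} we subtract $\int_0^z\dv\dot v$ from $\dot w$. This correction is bounded in $L^2H^1$ by $C\|f\|_{\Y_s}$, so its effect can be included in $\Sigma$. Young's inequality then gives
$$
E'\le C\nu E+C\nu^{3/2}|\eta|_{1/2}^2+\Sigma .
$$
Now $\nu^{1/2}|\eta|_{1/2}^2\le|\eta|_0^2+\nu^s|\eta|_s^2$, with $s\ge4$, and $\nu t_*=T$. By Gronwall's lemma,
$$
\sup_tE\le C\big(I_s^2+\|f\|_{\Y_s}^2+\|f\|_{\Y_s}\|Z\|_{\X_s}+\nu^4\|Z\|_{\X_s}^2\big).
$$
Insert this in the square of (\ref{high}), using $\|U\|^2+|\eta|_0^2\le CE$. The last term becomes $C\nu\|Z\|_{\X_s}^2$ and is absorbed. The proposition follows.
\end{pf}

\subsection{Nonlinear equation}

We can now solve (\ref{error}) and obtain the main result.

\begin{theorem}\label{main}
Let $n\in\{1,2\}$, $\sigma,G>0$, $S\ge0$ and $R_2\in\mathbb R$, and assume (\ref{scaling}). Let $V$ be a bounded solution of (\ref{system}) on $[0,T/\delta]$ with initial value $V_{\rm in}\in H^\infty$, such as that given by Lemma \ref{model}. Let $m\ge0$ be an integer and put $s=\max(m,5)$.

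There are $\epsilon_0>0$ and $C$ such that, for $\epsilon\le\epsilon_0$, the free boundary problem (\ref{bulk})--(\ref{bottom}) has a solution of class $\X_s$ on $0\le t\le T/(\epsilon\delta)$ with $(\eta,\bar u)(x,0)=\delta V_{\rm in}(\epsilon x)$ and
\begin{equation}
\Big|\frac1\delta(\eta,\bar u)\Big(\frac\cdot\epsilon,\frac\tau\epsilon\Big)-V(\tau)\Big|_m\le C\,\epsilon^2(\epsilon^2+\delta)(1+\tau),\qquad0\le\tau\le T/\delta .
\label{estimate}
\end{equation}
Its initial state is that of $Z_a$ in Lemma \ref{approx}, with $L=m+36$. Existence and (\ref{estimate}) also hold for every admissible initial state whose difference from this one, in the flattened coordinates, satisfies $I_s\le\epsilon^{m+33}$.
\end{theorem}

\begin{pf}
Put $\varrho=\epsilon^{m+16}$. Since $\nu\ge\epsilon^4$ and $\|e_a\|_{\Y_s}\le Ct_*^{1/2}\epsilon^L$, we have
$$
\varrho\le\nu^4,\qquad\|e_a\|_{\Y_s}+I_s\le\nu^4\varrho .
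$$
Consider the set of $Z$ that have the prescribed initial values and satisfy $\|Z\|_{\X_s}\le\varrho$. It is nonempty by the trace theorem, and closed in $\X_{s-1}$ by weak compactness. Given $Z$ in this set, use it to evaluate $b$ and $\mathcal R$, and solve $\mathcal L_bZ^+-\mathcal BZ^+=\mathcal R(Z)-e_a$ with the same initial values. These values are compatible because the initial state is admissible. By Proposition \ref{linear} and (\ref{quad}),
$$
\|Z^+\|_{\X_s}\le C\nu^{-3}(\varrho^2+\nu^4\varrho)\le C\nu\varrho\le\varrho .
$$

The difference of two images $Z_1^+-Z_2^+$ solves the linear problem with $b=b_1$ and zero data. Its source is $\mathcal R(Z_1)-\mathcal R(Z_2)$, together with $(b_2-b_1)\cdot\nabla\eta_2^+$ in the kinematic condition. Both are bounded in $\Y_{s-1}$ by $C\varrho\|Z_1-Z_2\|_{\X_{s-1}}$. The map $Z\mapsto Z^+$ is therefore a contraction in $\X_{s-1}$, with constant $C\nu$. Its fixed point solves (\ref{error}).

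Since $\bar u=h^{-1}\int_0^1(1+\phi_z)u\,dz$, the exact $(\eta,\bar u)$ differs from $(\eta_a,\bar u_a)$ by $O(\varrho)$ in $L^\infty H^s$. In the scaled variables this difference is at most $C\delta^{-1}\epsilon^{-m}\varrho\le C\kappa$. Lemma \ref{approx}(c) completes the proof.
\end{pf}

For plane waves the system reduces to a single equation. Define the mass coordinate $Y$ by $dY=h\,d\xi-h\bar u\,d\tau$ and $Y(0,0)=0$. This differential is exact by conservation of mass.

\begin{corollary}\label{cor}
Let $n=1$ and $\epsilon^3\le\delta\le\epsilon^2$. Take the solution of Theorem \ref{main} that starts from $Z_a$, with $m\ge1$. Then, uniformly in $Y$ and for $0\le\tau\le T/\delta$,
$$
\Big|\frac{\eta}{\delta(1+\eta)}-y(Y,\tau)\Big|\le C\epsilon^4(1+\tau),
$$
where $y$ solves
\begin{equation}
\begin{aligned}
y_{\tau\tau}-gy_{YY}&-\epsilon^2\big(Ay_{YY\tau\tau}-Sy_{YYYY}\big)-\delta\big(\tfrac32g+15\sigma\big)(y^2)_{YY}\\
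&+\epsilon^3\big(ry_{YY\tau}+By_{YYYY\tau}\big)+8\sigma\epsilon\delta\,(y^2)_{YY\tau}=0
\end{aligned}
\label{final}
\end{equation}
with the initial values $y=\zeta_{\rm in}/(1+\delta\zeta_{\rm in})$ and $y_\tau=-\partial_YF_{\rm in}$, regarded as functions of $Y$.
\end{corollary}

\begin{pf}
Write $V$ in its own mass coordinate and put $y=\zeta/(1+\delta\zeta)$. Then $\partial_\xi=h\partial_Y$, and $\partial_\tau+\delta F\partial_\xi$ becomes $\partial_\tau$. The system (\ref{system}) turns into $y_\tau+F_Y=0$ and
$$
(1-\epsilon^2A\partial_Y^2)F_\tau+\Big[gy+\delta\big(\tfrac32g+15\sigma\big)y^2-\epsilon^2Sy_{YY}+\epsilon^3(rF_Y+BF_{YYY})+16\sigma\epsilon\delta\,yF_Y\Big]_Y=O(\delta^2+\epsilon^2\delta).
$$
The right side is $O(\epsilon^4)$ in every Sobolev norm. Dropping it and eliminating $F$ gives (\ref{final}).

The estimates in the proof of Lemma \ref{model} apply to this system, with $h=1$, $c=g+(3g+30\sigma)\delta y$ and no transport terms. As long as its exact solution is bounded in $H^4$, it is bounded in every $H^m$, and so it lies within $O(\epsilon^4\tau)=O(\epsilon)$ of the transformed $V$. By continuity this holds on all of $[0,T/\delta]$.

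Finally, the mass coordinates of $V$ and of the fluid agree at $\tau=0$. By (\ref{estimate}) they differ at later times by at most $C\delta\tau\,\epsilon^4(1+\tau)\le CT\epsilon^4(1+\tau)$. Combining these bounds with (\ref{estimate}) proves the claim.
\end{pf}

For $\sigma=G=1$, $S=0$ and $\delta=\epsilon^2$, Eq.~(\ref{final}) is the final equation of \cite{Dep}, with $A=41/21$ and $B=2798/2079$. Two corrections to the preprint version of that paper are needed for the comparison. Its constant $478/699$ should be $478/693$, and the integrand in its definition of $Y$ should be $\eta$ rather than $\eta_\tau$.

\section{Summary}

We have proved that the system (\ref{system}) describes long waves on a convecting layer near onset, in two and three dimensions and for all values of the fluid parameters. The argument rests on the fact that $R=30$ is the exact threshold for monotone decay of the linearized energy.

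At the amplitude $\delta=\epsilon^2$ of \cite{Dep}, the approximation holds up to the Korteweg--de Vries time $t\sim\epsilon^{-3}$. Its error $\epsilon^4(1+\tau)$ is one order below the size $\epsilon^3\tau$ of the accumulated instability and dissipation terms. At $\delta=\epsilon^3$ it holds over the growth time $t\sim\epsilon^{-4}$ of the instability, with relative error $O(\epsilon)$. At the much larger amplitude $\delta=\epsilon$ it holds up to $t\sim\epsilon^{-2}$, with relative error $O(\epsilon^2)$.

Two restrictions remain. The initial profiles of elevation and mean velocity are arbitrary, but the initial temperature and vertical shear must be close to those given by the expansion. Also, for $\delta\gg\epsilon^3$ our time interval is shorter than the growth time, so the theorem does not decide whether the instability saturates.

\appendix
\section{Perturbation expansion}\label{appA}

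We seek formal series
$$
u=\bar u+\sum_{j\ge1}u_j,\qquad w=-\int_0^z\nabla_x\cdot u,\qquad\theta=\sum_{j\ge1}\theta_j,\qquad p=\Pi+P,\qquad P=\sum_{j\ge1}P_j,\qquad\bar u_t=\sum_{j\ge1}\mathcal F_j .
$$
A term with index $j$ is a polynomial in $z$, $R$, $h$, $1/h$, $\bar u$ and the derivatives of $h$ and $\bar u$, with $j$ horizontal derivatives in each monomial. The $\mathcal F_j$ do not depend on $z$. We impose $\int_0^hu_j\,dz=0$, so that the kinematic condition is exactly $h_t=-\dv(h\bar u)$. Time derivatives are evaluated with this relation and the series for $\bar u_t$. Each raises the degree by at least one.

The remaining surface conditions are
\begin{align*}
\sigma(u_z+\nabla_xw)&=(2\sigma D_xu-PI)\nabla h,\\
P&=2\sigma w_z-\sigma(u_z+\nabla_xw)\cdot\nabla h,\\
\theta_z&=\nabla h\cdot\nabla_x\theta+1-|N| ,
\end{align*}
where $D_xu$ is the symmetric horizontal gradient.

Suppose that all terms of degree below $j$ are known. The horizontal momentum equation gives $\sigma\partial_z^2u_j=\mathcal F_j+{}$known terms, and $\partial_zu_j$ is known at both ends. The solvability condition fixes $\mathcal F_j$, and the zero mean fixes $u_j$. Next, $\partial_z^2\theta_j$, $\theta_j(0)$ and $\partial_z\theta_j(h)$ are known, which fixes $\theta_j$. Finally the vertical momentum equation gives $\partial_zP_j$, and $P_j(h)$ is known. The series therefore exist to all orders.

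To compute the coefficients we use the momentum equation integrated over the depth,
\begin{equation}
h(\bar u_t+\bar u\cdot\nabla\bar u+\nabla\Pi)=\dv\int_0^h\big[2\sigma D_xu-PI-(u-\bar u)\otimes(u-\bar u)\big]dz .
\label{mean}
\end{equation}
Put $d=\dv\bar u$. At degree one,
\begin{gather*}
\mathcal F_1=-\bar u\cdot\nabla\bar u-\nabla\big(g\eta+\tfrac12\sigma R\eta^2\big),\qquad u_1=0,\qquad w_1=-zd,\\
\theta_1=\tfrac16(z^3-3h^2z)\,d,\qquad P_1=-2\sigma d-\sigma R\int_z^h\theta_1 .
\end{gather*}
At degree two, (\ref{mean}) gives
$$
\mathcal F_2=\frac{2\sigma}h\dv\Big[hD\bar u+\Big(h-\frac R{15}h^5\Big)dI\Big].
$$
Apart from cubic terms, and quadratic terms multiplied by $R-30$, this equals
$$
\sigma(\Delta\bar u-\nabla d)-\frac{2\sigma}{15}(R-30)\nabla d-16\sigma\nabla(\eta d)+2\sigma(D\bar u-dI)\nabla\eta .
$$

At degrees three and four we need only the linear terms at $R=30$. Let $\mathcal K$ be the inverse of $-\partial_z^2$ with a Dirichlet condition at $0$ and a Neumann condition at $1$. Then $\mathcal Kz=(3z-z^3)/6$ and $\mathcal K^2z=(25z-10z^3+z^5)/120$. The moments $m_j=\int_0^1z\,\mathcal K^jz\,dz$ are
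$$
m_1=\frac2{15},\qquad m_2=\frac{17}{315},\qquad m_3=\frac{62}{2835}.
$$
The equation $\sigma\partial_z^2u_2=\mathcal F_2+\nabla_xP_1-\sigma\Delta\bar u$ gives
$$
\partial_zu_2=\beta(z)\nabla d,\qquad\beta=\tfrac14(13z-10z^3+z^5).
$$
This function satisfies $\beta''=-30\mathcal Kz$, $\beta(1)=1$ and $\int_0^1\beta^2=125/99$. Let $\chi''=\beta$ with $\chi(0)=\chi(1)=0$. Through degree three,
$$
w=-zd-\chi\Delta d,\qquad\theta=\mathcal Kw-(\partial_t-\Delta_x)\mathcal K^2w+\partial_t^2\mathcal K^3w .
$$

The vertical momentum equation and the condition $P(1)=2\sigma w_z(1)$ give
$$
\int_0^1P\,dz=P(1)-\int_0^1zP_z\,dz=\sigma(w_z+w)\big|_{z=1}+\int_0^1z\,(w_t-\sigma\Delta_xw-30\sigma\theta)\,dz .
$$
Two integrations by parts show that $30\int_0^1\chi\,\mathcal Kz-\chi'(1)=-\int_0^1\beta^2$. Hence
$$
\int_0^1P\,dz=2\sigma d-\Big(\frac13+30\sigma m_2\Big)d_t+\sigma\Big(\frac13+30m_2-\frac{125}{99}\Big)\Delta d+30\sigma m_3\,d_{tt}.
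$$
To this degree $d_{tt}=g\Delta d$, so the right side is $2\sigma d-Ad_t+B\Delta d$.

We substitute these results in (\ref{mean}), apply the scaling (\ref{scaling}) and divide by $\epsilon\delta$. The terms computed above form (\ref{system}). The omitted linear terms have degree at least five, or degree at least three and a factor $R-30$, so they are $O(\epsilon^4)$. The omitted nonlinear terms have degree at least three, or a factor $R-30$, or are at least cubic and of degree two. They are $O(\epsilon^2\delta+\epsilon\delta^2)=O(\epsilon^2\delta)$. This proves (\ref{truncated}). Its second component is the truncated equation for $F_\tau$ multiplied by $1-\epsilon^2A\nabla\dv$, an operator whose inverse is uniformly bounded on every $H^m$.

\section{Estimates in the flat layer}\label{appB}

Here we prove Lemma \ref{flatlemma}.

\emph{Reduction to $f_2=f_3=f_4=0$.} Solve $\Delta\psi=\dv f_2$ with $\psi=0$ on the top and $\psi_z=0$ on the bottom. Then $\|\nabla\psi\|_{2,s}\le C\|\dv f_2\|_{1,s}$ and $\|\nabla\psi_t\|_{0,s}\le\|\partial_tf_2\|_{0,s}$. Subtract $\nabla\psi$ from $v$.

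Next extend the resulting $e^{-\gamma t}f_3=(f_u,f_\theta)$ to all times, and take the Fourier transform in $(x,t)$. Let $\rho=(1+|k|^4+\omega^2)^{1/4}$. Choose $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)=1$. With $\varphi$ and $\varphi'$ evaluated at $\rho(z-1)$, the field
$$
(\hat u,\hat\theta)=\rho^{-1}(\hat f_u,\hat f_\theta)\,\varphi',\qquad\hat w=-i\rho^{-2}\,k\cdot\hat f_u\,\varphi
$$
is solenoidal and has the required tangential stress and flux. Its norm in $L^2H^{2,s}\cap H^1H^{0,s}$ is at most $C[f]_\gamma$, because the integration in $z$ leaves the weight $\rho^{1/2}$. Subtract $e^{\gamma t}$ times this field. Finally, remove $f_4$ by subtracting an extension of it from $p$. These steps change $f_1$, $f_5$ and the initial data by $O([f]_\gamma)$.

\emph{Existence.} The commutator estimate \cite{KP} gives, for $j\in\{0,s+1,s+3/2\}$,
\begin{equation}
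|(b\cdot\nabla\eta,\eta)_{H^j}|\le C\big(\nu+|\tilde b|_{s+3/2}\big)|\eta|_j^2,\qquad\text{where}\quad\int_0^{t_*}|\tilde b|_{s+3/2}\,dt\le C\nu^{7/2}.
\label{comm}
\end{equation}
Project the reduced system onto a bounded set of horizontal frequencies. It becomes a bounded perturbation of the self-adjoint Stokes and heat evolutions, with data in their form domains, and so it has a strong solution. The estimates below are uniform in the cutoff, which can then be removed.

The $L^2$ energy balance, with (\ref{comm}) and Lemma \ref{coercive} for a flat surface, has growth rate at most $C(\nu+|\tilde b|_{s+3/2})$. This gives uniqueness. It also gives $\|e^{-t}(U,\eta)\|_{L^2L^2}\le C([f]_1+I_s)$, which is the last assertion of the lemma.

\emph{Estimates.} Since $\|U\|_{0,s}\le\alpha\|U\|_{2,s}+C_\alpha\|U\|$ for every $\alpha>0$, we may include the coupling terms $\sigma R\theta\hat z$ and $w$ in $f_1$. The bound for $\theta$ is then the usual one for the heat equation. Below, $\int_\gamma$ stands for $\int_0^{t_*}e^{-2\gamma t}(\cdot)\,dt$. Put
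\begin{gather*}
\mathcal E=\|v\|_{0,s+1}^2+g|\eta|_{s+1}^2+S|\nabla\eta|_{s+1}^2,\qquad
\mathsf a^2=\sup_te^{-2\gamma t}\mathcal E+\int_\gamma\|v\|_{1,s+1}^2,\\
\mathsf q^2=\int_\gamma|q|_{s+1/2}^2,\qquad\mathsf d=[f]_\gamma+I_s+\|e^{-\gamma t}(U,\eta)\|_{L^2L^2}.
\end{gather*}

First test the momentum equation with $\Lambda^{2s+2}v$ and the kinematic condition with $\Lambda^{2s+2}q$. The surface work cancels. Korn's inequality and (\ref{comm}) give, for $\gamma\ge K_0\nu$,
\begin{equation}
\mathsf a^2\le C\mathsf d(\mathsf d+\mathsf q).
\label{B1}
\end{equation}

Next test with $\Lambda^{2s}v_t$, and write $(q,w_t)_{H^s}=\frac d{dt}(q,w)_{H^s}-(q_t,w)_{H^s}$. On the surface we have
$$
|(q,w)_{H^s}|\le C\mathcal E,\qquad|w|_{s+3/2}\le C\|v\|_{1,s+1},\qquad|q_t|_{s-3/2}\le C\big(|w+f_5|_{s+1/2}+|q|_{s+1/2}\big).
$$
The first bound uses $w|_{z=1}=-\dv\int_0^1u\,dz$, and the third uses $b=0$ when $S>0$. Therefore
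\begin{equation}
\int_\gamma\|v_t\|_{0,s}^2\le C(\mathsf d^2+\mathsf a^2+\mathsf a\mathsf q).
\label{B2}
\end{equation}

Then test with $\Lambda^{2s}\nabla\Psi$, where $\hat\Psi=\hat q\cosh(|k|z)/\cosh|k|$. The surface term is $\int(1+|k|^2)^s|k|\tanh|k|\,|\hat q|^2\,dk$. It equals $\|\nabla\Psi\|_{0,s}^2$ and controls $\|\nabla^2\Psi\|_{0,s-1}^2$. Bounding the frequencies $|k|\le1$ by $|\eta|_0$, we find
\begin{equation}
|q|_{s+1/2}\le C\big(\|v_t\|_{0,s}+\|v\|_{1,s+1}+\|f_1\|_{0,s}+|\eta|_0\big).
\label{B3}
\end{equation}

Equations (\ref{B2}) and (\ref{B3}) give $\mathsf q\le C(\mathsf d+\mathsf a)$. Then (\ref{B1}) gives $\mathsf a+\mathsf q\le C\mathsf d$, and (\ref{B2}) bounds $v_t$. The elliptic estimate for the stationary Stokes system with these boundary conditions \cite{ADN},
$$
\|v\|_{2,s}+\|p\|_{1,s}\le C\big(\|f_1\|_{0,s}+\|v_t\|_{0,s}+|q|_{s+1/2}+\|v\|_{1,s}\big),
$$
bounds the remaining norms of $v$ and $p$.

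Lastly, the kinematic condition and (\ref{comm}) with $j=s+3/2$ give
$$
\gamma\sup_te^{-2\gamma t}|\eta|_{s+3/2}^2+\gamma^2\int_\gamma|\eta|_{s+3/2}^2\le C\mathsf d^2,\qquad|\eta_t|_{s+1/2}\le|w+f_5|_{s+1/2}+C\delta|\eta|_{s+3/2}.
$$
These bound the last two terms of $[Z]_\gamma$, and the lemma is proved.

\end{document}
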